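\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{mtheorem}[theorem]{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{definition}{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathsf C}
\newcommand{\Fc}{\mathcal F}
\newcommand{\Ac}{\mathcal A}
\newcommand{\Bc}{\mathcal B}
\newcommand{\vp}{\mathsf v}
\numberwithin{equation}{section}

\begin{document}

\title[A Short Proof of the Characterization of Finite Elasticities]{A Short Proof of the Characterization of Finite Elasticities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H$ be a Transfer Krull Monoid over a subset $G_0$ of a finitely generated abelian group, of torsion-free rank $d$, whose torsion subgroup has exponent $m$. Grynkiewicz proved that the elasticity $\rho(H)$ is finite if and only if $\rho_{(d+1)m}(H)$ is finite, if and only if a geometrically defined subset $G_0^\diamond\subseteq G_0$ supports no nontrivial zero-sum sequence, and that minimal zero-sum sequences then have boundedly many terms outside $G_0^\diamond$. His proof occupies a monograph. We give a self-contained proof in a few pages, and show along the way that $(d+1)m$ may be replaced by $d+1$. A pivot in a simplicial fan and an observation on non-negative matrices allow $G_0$ to be modelled by a finite set, after which it suffices to count factors. The same model also recovers the arithmetic consequences of finite elasticity: the finiteness of the weak tame degree, the catenary degree and the set of distances, and the Structure Theorem for Unions.
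\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to give a short proof of Grynkiewicz's characterization \cite{Gr} of finite elasticity for Transfer Krull Monoids over finitely generated abelian groups. No result of \cite{Gr} is assumed. Numbered references to that work follow the arXiv version.

\subsection*{Krull Monoids and Factorization:}
For a monoid $H$, let $\rho_k(H)$ be the supremum of those $\ell$ for which some product of $k$ atoms is also a product of $\ell$ atoms. The elasticity of $H$ is $\rho(H)=\sup_k\rho_k(H)/k$. If $H$ is a Krull Monoid, for instance the multiplicative monoid of a Krull Domain, these invariants are determined by the class group $G$ and the set $G_0\subseteq G$ of classes containing prime divisors. They are finite whenever $G_0$ is finite \cite{GHK}. The case $G=\Z$ was treated in \cite{ACS} and \cite{GGSS}. For a general finitely generated group, the problem was solved in \cite{Gr}, and we know of no other proof.

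\subsection*{Zero-Sum Sequences:}
The elasticities of $H$ agree with those of the monoid $\Bc(G_0)$ of zero-sum sequences over $G_0$. Lambert \cite{La} showed that, when $G_0\subseteq \Z$ is bounded below, a minimal zero-sum sequence has boundedly many non-negative terms. It also has at least one, and counting these terms in two factorizations shows that the elasticity is finite. The theorem of \cite{Gr} says that finite elasticity is always due to a count of this kind, with a subset $G_0^\diamond$ in the role of the negative elements.

\subsection*{Convex Geometry:}
For $G_0\subseteq\Z^d$, an element $g$ lies in $G_0^\diamond$ if it belongs to a linearly independent set $X\subseteq G_0$ whose open cone contains points of $-G_0$ with arbitrarily large $g$-coordinate. The hard implication starts from the hypothesis that $G_0^\diamond$ has no nontrivial zero-sum, and bounds the number of terms that an atom has outside $G_0^\diamond$. In \cite{Gr}, this is reached through asymptotically filtered sequences, oriented and virtual Reay systems, finitary sets and their types, and a doubly recursive algorithm on sequences with rational multiplicities. Here ordinary simplicial fans will be enough.

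\subsection*{Main Results:}
Main Theorem \ref{thm-main} is the characterization \cite[Main Theorem 8.24]{Gr} in full. It includes one further equivalent condition, $\rho_{d+1}(H)<\infty$, where $d$ is the torsion-free rank. This answers the question, raised at the end of \cite{Gr}, whether the index $(d+1)m$ can be lowered, $m$ being the exponent of the torsion subgroup. The hard implication is proved in three steps.

First, in any complete simplicial fan with rays from $G_0$, all the ways in which $-G_0$ tends to infinity are confined to a single cone (Theorem \ref{thm-onecone}). Second, the cones that arise from different fans contain a common polyhedral cone with the same property, and with bounded denominators (Theorem \ref{thm-common}). Third, we split every term of an atom into one element of a finite set $Z$ and a number of elements of a finite set $P$, the negatives of generators for that cone. If $n$ elements of $P$ are used, the resulting sequence has at most $n+1$ zero-sum factors. Yet all but boundedly many of these $n$ elements form a factor of their own together with terms from $G_0^\diamond$. Only boundedly many factors are left, and they have bounded length (Theorem \ref{thm-lambert}).

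The other two main theorems of \cite{Gr}, numbered 8.18 and 8.20 there, list consequences of finite elasticity. We recover these as well, in Main Theorems \ref{thm-tame} and \ref{thm-arith}. We do not reprove the general theory of Reay systems or of finitary sets.

Several ideas are borrowed. The set $G_0^\diamond$ and the arguments for the easy implications are from \cite{Gr}. So are the discoveries that $-G_0$ stays near a simplicial cone spanned by elements of $G_0^\diamond$, and that such cones obey a finiteness condition \cite[Sections 7.1 and 7.3]{Gr}. Section \ref{sec-arith} follows the exchange argument of \cite[Proposition 8.11, Theorems 8.13 and 8.14]{Gr}. Lemma \ref{lem-circuit} is the familiar decomposition into elementary vectors \cite{Ro} \cite{BGGS}, Lemma \ref{lem-fan} constructs a lexicographic triangulation \cite[Chapter 8]{St}, and inverting $I-A$ by a geometric series is the classical device of Leontief models (see \cite{Ve}). What is new is the direct proof of the first two steps, and the splitting and counting of the third. The paper is arranged as follows.

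\begin{itemize}
\item[Section \ref{sec-prelim}:] Notation, the definition of $G_0^\diamond$, and two elementary lemmas.
\item[Section \ref{sec-fans}:] The two geometric steps.
\item[Section \ref{sec-lambert}:] The finite model, the counting step, and the characterization.
\item[Section \ref{sec-arith}:] The arithmetic consequences. These are not needed for the characterization.
\end{itemize}

\section{Preliminaries and Notation}\label{sec-prelim}

Throughout, $G=\Z^d\oplus G_T$ with $G_T$ a finite abelian group of exponent $m$, and $\pi:G\to\Z^d$ is the projection. We regard $\Z^d$ as a subgroup of both $G$ and $\R^d$, so that $mg=m\pi(g)$ for $g\in G$.

\subsection{Cones}
We write $\C(X)$ and $\C_\Z(X)$ for the sets of finite combinations of elements of $X$ with non-negative real and non-negative integer coefficients, respectively. The set $\C^*(X)$ consists of the non-negative real combinations in which some coefficient is positive. If $X$ is linearly independent, $\C^\circ(X)$ consists of those in which every element of $X$ has a positive coefficient. In particular, $\C^\circ(\emptyset)=\{0\}$. We use Gordan's Lemma: the points of $\Z^d$ in a rational polyhedral cone form a finitely generated monoid.

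\subsection{Sequences and Circuits}
A \textbf{sequence} over $G_0\subseteq G$ is an element $S$ of the free abelian monoid $\Fc(G_0)$. It has length $|S|$, sum $\sigma(S)\in G$, and multiplicities $\vp_g(S)$. The sequences with sum zero form the monoid $\Bc(G_0)$, whose set of atoms $\Ac(G_0)$ consists of the minimal nontrivial zero-sum sequences. A subset $Y\subseteq G_0$ is a \textbf{Lambert subset} if the number of terms from $Y$ in an atom $U\in\Ac(G_0)$ is bounded independently of $U$.

We also consider sequences over a finite family $(g_i)_{i\in I}$ in $G$, where different indices count as different letters even if they name the same element. A \textbf{relation} is a vector $a\in\R^I$ with $\sum_i a_i\pi(g_i)=0$. A \textbf{circuit} is a set $J\subseteq I$ that is minimal among the supports of nonzero, non-negative relations.

\begin{lemma}\label{lem-circuit}
Let $(g_i)_{i\in I}$ be a finite family in $G$.
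\begin{itemize}
\item[1.] If $J$ is a circuit, then every proper subfamily of $(\pi(g_i))_{i\in J}$ is linearly independent, $|J|\leq d+1$, and $J$ is the support of a zero-sum sequence.
\item[2.] Choose a zero-sum sequence $S_J$ with support $J$ for each circuit $J$. Then every zero-sum sequence over the family is a product of copies of the $S_J$ and one zero-sum sequence of length at most $\sum_J|S_J|$.
\end{itemize}
\end{lemma}

\begin{proof}
1. Let $a\geq 0$ be a relation with support $J$. If a relation $b$ supported in $J$ were not a multiple of $a$, then $a-tb$ would be nonzero, non-negative and of smaller support for a suitable $t\in\R$. So the relations supported in $J$ form the line $\R a$, which gives the first two claims. This line is defined by rational equations, so we may take $a$ integral. Then $ma$ is the multiplicity vector of a zero-sum sequence.

2. Start with the multiplicity vector of the given sequence. Repeatedly choose a circuit $J$ in its support and subtract the largest real multiple of the multiplicity vector of $S_J$ that leaves it non-negative. The support shrinks each time, so we obtain the original vector as a combination of the $S_J$ with real coefficients $t_J\geq 0$. Now remove $\lfloor t_J\rfloor$ copies of each $S_J$.
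\end{proof}

In particular, for any $Y\subseteq G$,
\begin{equation}\label{eq-zs}
\Ac(Y)=\emptyset\quad\mbox{if and only if}\quad 0\notin\C^*(\pi(Y)).
\end{equation}

\begin{definition}
For $\Gamma\subseteq\Z^d$, let $\Gamma^\diamond$ be the set of all $g$ that belong to some linearly independent $X\subseteq\Gamma$ such that the $g$-coordinate with respect to $X$ is unbounded on $(-\Gamma)\cap\C^\circ(X)$. For $G_0\subseteq G$, let $G_0^\diamond=\{g\in G_0:\;\pi(g)\in\pi(G_0)^\diamond\}$.
\end{definition}

This is the definition of \cite{Gr}, in the form \cite[Proposition 7.1.2]{Gr}. There one first intersects $\Gamma$ with $\C(\Gamma)\cap-\C(\Gamma)$. That makes no difference, since all the vectors involved take part in a strictly positive relation.

\begin{lemma}\label{lem-diamond}
Let $G_0\subseteq G$. Every $g\in G_0^\diamond$ has unbounded multiplicity in the atoms over $G_0$. Deleting from $G_0$ the elements that occur in no atom leaves $G_0^\diamond$ unchanged and makes $\C(\pi(G_0))$ a subspace.
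\end{lemma}

\begin{proof}
By definition, there is a set $X\subseteq G_0$ containing $g$, mapped bijectively by $\pi$ to a linearly independent set, and there are $h\in G_0$ with $-\pi(h)=\sum_{x\in X}\alpha_x\pi(x)$, all $\alpha_x>0$, and $\alpha_g$ arbitrarily large. By \eqref{eq-zs}, there is an atom $U$ over $X\cup\{h\}$. Independence gives $\vp_h(U)\geq 1$ and $\vp_x(U)=\alpha_x\vp_h(U)$ for $x\in X$. Hence $\vp_g(U)\geq\alpha_g$, and no element of $X\cup\{h\}$ is deleted. After the deletion, every $g\in G_0$ occurs in a zero-sum sequence, so $-\pi(g)\in\C(\pi(G_0))$.
\end{proof}

\subsection{Transfer Krull Monoids}
Up to units, a \textbf{Krull Monoid} over $G_0$ is the monoid of those finite unordered sequences of prime divisors whose classes sum to zero, $G_0$ being the set of classes of the prime divisors \cite[Sections 2.4 and 2.5]{GHK}. The monoid $\Bc(G_0)$ has this form, with one prime for each element of $G_0$. A \textbf{Transfer Krull Monoid} over $G_0$ is a monoid $H$ with a weak transfer homomorphism to $\Bc(G_0)$, and Krull Monoids are examples. All we use is that $H$ and $\Bc(G_0)$ then have the same sets of factorization lengths \cite[Section 4]{Ge}, and hence the same elasticities. We exclude the trivial case $\Ac(G_0)=\emptyset$. Multiplying two factorizations by one more atom shows that
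\begin{equation}\label{eq-mono}
\rho_{k+1}(H)\geq\rho_k(H)+1.
\end{equation}

\section{Steady Sequences and Fans}\label{sec-fans}

In this section, $\Gamma\subseteq\Z^d$ is a set for which $\C(\Gamma)$ is a subspace, and sequences are infinite sequences $\{x_n\}_{n=1}^\infty$ in the ordinary sense.

\subsection{Definitions and Basic Properties}

\begin{definition}
A \textbf{fan} is a finite family $\Sigma$ of linearly independent subsets of $\Gamma$, closed under taking subsets, such that the cones $\C^\circ(X)$ with $X\in\Sigma$ partition $\C(\Gamma)$.
\end{definition}

Since $\C(B)$ is the union of the $\C^\circ(X)$ with $X\subseteq B$, we have
\begin{equation}\label{eq-face}
X\subseteq B\quad\mbox{whenever $X,B\in\Sigma$ and $\C^\circ(X)\cap\C(B)\neq\emptyset$.}
\end{equation}

\begin{lemma}\label{lem-fan}
Every linearly independent set $Y\subseteq\Gamma$ belongs to some fan.
\end{lemma}

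\begin{proof}
Choose a finite set $F$ with $Y\subseteq F\subseteq\Gamma$ and $\C(F)=\C(\Gamma)$, and order it with the elements of $Y$ last. Call a non-negative $a\in\R^F$ \emph{optimal} if it is lexicographically least among the non-negative vectors representing the point $\sum_f a_ff$. Minimizing the coordinates in turn, each time over a nonempty polyhedron, shows that every point of $\C(\Gamma)$ has exactly one optimal representation.

If $a$ is optimal, so is every $b\geq 0$ whose support lies in that of $a$. Indeed, if $b'$ improved on $b$, then $a+\epsilon(b'-b)$ would improve on $a$ for small $\epsilon>0$. Thus the supports of optimal vectors are closed under taking subsets. They are linearly independent, as the positive and negative parts of a linear dependence would be two optimal representations of one point. So they form a fan. The indicator vector of $Y$ is optimal because $Y$ comes last and is linearly independent.
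\end{proof}

\begin{definition}
A sequence $\{x_n\}_{n=1}^\infty$ in $\Z^d$ is \textbf{steady} if, for every rational linear form $\lambda$, the sequence $\lambda(x_n)$ is constant, tends to $+\infty$, or tends to $-\infty$.
\end{definition}

Subsequences of steady sequences are steady, and every sequence in $\Z^d$ has a steady subsequence. To see this, first pass to a subsequence whose affine hull has least dimension. A rational form that takes some value infinitely often is then constant. For every other rational form, $|\lambda(x_n)|\to\infty$, because $\lambda(\Z^d)$ is discrete. A diagonal argument over the countably many forms makes all the signs eventually constant.

\begin{lemma}\label{lem-steady}
Let $\Sigma$ be a fan and let $\xi=\{x_n\}_{n=1}^\infty$ be a steady sequence in $\Gamma$. There are $X\in\Sigma$ and $E_\Sigma(\xi)\subseteq X\cap\Gamma^\diamond$ such that $-x_n\in\C^\circ(X)$ for all large $n$, and
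$$x_1-x_n=\sum_{e\in E_\Sigma(\xi)}\alpha_e(n)\,e\quad\mbox{for all $n$, where each $\alpha_e(n)\to+\infty$.}$$
\end{lemma}

\begin{proof}
Choose $X\in\Sigma$ with $-x_n\in\C^\circ(X)$ for infinitely many $n$, and extend $X$ to a rational basis of $\R^d$. By steadiness, the coordinates of $-x_n$ outside $X$ vanish identically, and each coordinate in $X$ is a positive constant or tends to $+\infty$. Let $E_\Sigma(\xi)$ consist of the elements whose coordinate tends to $+\infty$. They lie in $\Gamma^\diamond$ by definition.
\end{proof}

For a finite set $\Xi$ of steady sequences in $\Gamma$, put
$$E_\Sigma(\Xi)=\bigcup_{\xi\in\Xi}E_\Sigma(\xi)\qquad\mbox{and}\qquad u_n(\Xi)=\sum_{\{x_i\}\in\Xi}(x_1-x_n).$$
The vector $u_n(\Xi)$ does not depend on a fan. For every fan $\Sigma$, Lemma \ref{lem-steady} gives an expression
\begin{equation}\label{eq-deep}
u_n(\Xi)=\sum_{e\in E_\Sigma(\Xi)}\gamma_e(n)\,e,\quad\mbox{where each $\gamma_e(n)\to+\infty$.}
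\end{equation}
Finally, let $E_\Sigma\subseteq\Gamma^\diamond$ be the union of the $E_\Sigma(\xi)$ over all steady sequences $\xi$ in $\Gamma$. As $\Sigma$ is finite, $E_\Sigma=E_\Sigma(\Xi)$ for some finite $\Xi$.

\subsection{Confinement to a Single Cone}

\begin{theorem}\label{thm-onecone}
If $0\notin\C^*(\Gamma^\diamond)$, then $E_\Sigma\in\Sigma$ for every fan $\Sigma$.
\end{theorem}

\begin{proof}
We show that $E_\Sigma(\Xi)\in\Sigma$ by induction on $|\Xi|$, for all fans at once. The case $\Xi=\emptyset$ is trivial. Suppose that $E=E_\Sigma(\Xi)\notin\Sigma$, and let $V$ be the linear span of $E$.

\smallskip

\noindent\textbf{Claim.} \emph{For each $\xi=\{x_n\}_{n=1}^\infty$ in $\Xi$, we have $x_n\in\Gamma^\diamond$ for all large $n$, and $x_1+w_\xi\in V$ for some $w_\xi\in\C(\Gamma^\diamond)$.}

\smallskip

Let $\Xi'=\Xi\setminus\{\xi\}$ and $E'=E_\Sigma(\Xi')$, so that $E'\in\Sigma$ by induction. Fix $y=x_n$, with $n$ large enough that $-y\in\C^\circ(X)$ for the set $X\supseteq E_\Sigma(\xi)$ of Lemma \ref{lem-steady}. Some $B\in\Sigma$ satisfies $\sum_{e\in E'}e-\epsilon y\in\C(B)$ for arbitrarily small $\epsilon>0$. Since $\C(B)$ is closed, \eqref{eq-face} gives $E'\subseteq B$, and we obtain an equation
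\begin{equation}\label{eq-pivot}
y+\sum_{b\in B}\beta_b\,b=0\quad\mbox{with $\beta_b\geq 0$ for $b\in B\setminus E'$.}
\end{equation}
Some $\beta_e$ with $e\in E'$ is negative. Otherwise $-y\in\C(B)$, so $X\subseteq B$ by \eqref{eq-face}, and then $E\subseteq B$ would belong to $\Sigma$. Let $W=\{b\in B\setminus E':\;\beta_b>0\}$.

For large $j$, we have $u_j(\Xi')\in\C^\circ(E')$ by \eqref{eq-deep}. Add to this representation the largest multiple of \eqref{eq-pivot} that keeps the coefficients of $B$ non-negative. The multiple is positive, and it eliminates some $e$ with $\beta_e<0$. The set $(B\setminus\{e\})\cup\{y\}$ is linearly independent because $\beta_e\neq 0$. Hence $u_j(\Xi')\in\C^\circ(Y)$ for a linearly independent set $Y$ with
$$\{y\}\cup W\subseteq Y\subseteq \{y\}\cup B.$$
One such $Y$ serves for infinitely many $j$. By Lemma \ref{lem-fan}, it belongs to a fan $\Sigma'$. By induction, $E_{\Sigma'}(\Xi')\in\Sigma'$, and the open cone of this set contains $u_j(\Xi')$ for all large $j$, by \eqref{eq-deep}. The open cones of $\Sigma'$ are disjoint, so $Y=E_{\Sigma'}(\Xi')\subseteq\Gamma^\diamond$. Thus $y\in\Gamma^\diamond$ and $w_\xi=\sum_{b\in W}\beta_bb\in\C(\Gamma^\diamond)$. Finally, $y+w_\xi\in V$ by \eqref{eq-pivot}, and $x_1-y\in V$ by Lemma \ref{lem-steady}. This proves the claim.

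\smallskip

Let $v=\sum_{\xi}(x_1+w_\xi)\in V$, where $\xi=\{x_i\}$ runs over $\Xi$. Since $v$ is a fixed linear combination of $E$, \eqref{eq-deep} shows that $u_n(\Xi)-v\in\C(E)\subseteq\C(\Gamma^\diamond)$ for large $n$. By the claim, the identity
$$0=\sum_{\xi}(x_n+w_\xi)+\big(u_n(\Xi)-v\big)$$
then gives $0\in\C^*(\Gamma^\diamond)$, a contradiction.
\end{proof}

\subsection{A Common Cone}
There may be infinitely many sets $E_\Sigma$. The next theorem controls them all at once.

\begin{theorem}\label{thm-common}
If $0\notin\C^*(\Gamma^\diamond)$, there are a rational polyhedral cone $K$ and an integer $q\geq1$ such that
\begin{itemize}
\item[1.] every steady sequence $\{x_n\}_{n=1}^\infty$ in $\Gamma$ has $x_1-x_n\in K$ for all large $n$, and
\item[2.] $K\cap q\Z^d\subseteq\C_\Z(E_\Sigma)$ for every fan $\Sigma$.
\end{itemize}
\end{theorem}

\begin{proof}
Let $\mathcal X$ be the family of all sets $E_\Sigma$. Its members are linearly independent by Theorem \ref{thm-onecone}. The open cones of any two members meet, as we see by applying \eqref{eq-deep} to a finite $\Xi$ that realizes both.

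We claim that there are an integer $L\geq 1$ and a finite $\mathcal X_0\subseteq\mathcal X$ such that every $X\in\mathcal X$ has some $X_0\in\mathcal X_0$ with $LX_0\subseteq\C_\Z(X)$, where $LX_0=\{Lx:\;x\in X_0\}$. Granting this, let $K=\bigcap_{X_0\in\mathcal X_0}\C(X_0)$. Item 1 holds by Lemma \ref{lem-steady}. Item 2 holds once $q$ is so divisible that, for each $X_0\in\mathcal X_0$, the points of $q\Z^d$ in the span of $X_0$ have their $X_0$-coordinates in $L\Z$.

If the claim fails, we can recursively choose $X_1,X_2,\ldots\in\mathcal X$ with
\begin{equation}\label{eq-bad}
n!\,X_i\nsubseteq\C_\Z(X_n)\quad\mbox{for all $i<n$.}
\end{equation}
This property survives passing to a subsequence and renumbering. So we may assume that $X_n=\{x_n^{(1)},\ldots,x_n^{(r)}\}$ has size $r$ for all $n$, and that each $\{x_n^{(i)}\}_{n=1}^\infty$ is steady. View $X_n$ as a $d\times r$ matrix. Lemma \ref{lem-steady}, applied to a fan with $E_\Sigma=X_1$, gives
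$$X_n=X_1(I-A_n),$$
where each entry of the $r\times r$ matrix $A_n$ is identically zero or tends to $+\infty$. The entries are $X_1$-coordinates of lattice points, so one integer $h\geq 1$ makes every $hA_n$ integral.

Let $n$ be large, so that $A_n\geq 0$. As $\C^\circ(X_n)$ meets $\C^\circ(X_1)$, there is a strictly positive vector $v$ for which $(I-A_n)v$ is strictly positive. Then $A_n^jv\leq v$ for all $j\geq 1$, so the diagonal entries of $A_n^j$ are at most $1$. Consequently, the directed graph of nonzero entries has no cycle, since a cycle of length $j$ would make a diagonal entry of $A_n^j$ tend to infinity with $n$. Therefore $A_n^r=0$ and
$$X_1=X_n(I+A_n+\ldots+A_n^{r-1}).$$
This gives $h^rX_1\subseteq\C_\Z(X_n)$ for all large $n$, contradicting \eqref{eq-bad}.
\end{proof}

\section{Factorization Theory}\label{sec-fact}

\subsection{A Finite Model and the Elasticity}\label{sec-lambert}
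We first express the geometry of Section \ref{sec-fans} in terms of zero-sum sequences. Below, $Z\sqcup P$ is the family in which $Z$ and $P$ are treated as disjoint sets of letters.

\begin{proposition}\label{prop-model}
Let $G_0\subseteq G$ and $\Gamma=\pi(G_0)$. Suppose that $\C(\Gamma)$ is a subspace and $0\notin\C^*(\Gamma^\diamond)$. There are finite sets $Z\subseteq G_0$ and $P\subseteq\Z^d\setminus\{0\}$, with $-P\subseteq\C(\Gamma^\diamond)$, such that the following hold.
\begin{itemize}
\item[1.] Each $g\in G_0$ can be written as $g=z(g)+\sigma(P_g)$ with $z(g)\in Z$ and $P_g\in\Fc(P)$, where $z(g)\in G_0^\diamond$ if and only if $g\in G_0^\diamond$.
\item[2.] Each circuit of $Z\sqcup P$ that meets $P$ is the support of a zero-sum sequence $p\cdot T$ with $p\in P$ and $T\in\Fc(Z\cap G_0^\diamond)$.
\end{itemize}
\end{proposition}

\begin{proof}
Take $K$ and $q$ from Theorem \ref{thm-common}. By Gordan's Lemma, the monoid $K\cap mq\Z^d$ has a finite set of nonzero generators, which we call $-P$. Then
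\begin{equation}\label{eq-P}
-P\subseteq m\,\C_\Z(E_\Sigma)\subseteq\C(\Gamma^\diamond)\quad\mbox{for every fan $\Sigma$.}
\end{equation}

1. If no finite $Z$ works, choose $g_1,g_2,\ldots\in G_0$ so that $g_n$ has no such expression with $z(g_n)\in\{g_1,\ldots,g_{n-1}\}$. Pass to a subsequence that lies wholly inside or wholly outside $G_0^\diamond$, is constant modulo the finite index subgroup $mq\Z^d\leq G$, and has steady image under $\pi$. Then $g_1-g_n\in K\cap mq\Z^d=\C_\Z(-P)$ for large $n$, so we could have taken $z(g_n)=g_1$.

2. Let $J$ be such a circuit and let $Y=J\cap Z$. By Lemma \ref{lem-circuit}.1, $\pi$ maps $Y$ bijectively to a linearly independent set. Let $\Sigma$ be a fan containing $\pi(Y)$. As $J$ is a circuit, some strictly positive combination of the vectors $-p$, for $p\in J\cap P$, lies in $\C^\circ(\pi(Y))$. By \eqref{eq-P} and \eqref{eq-face}, we have $\pi(Y)\subseteq E_\Sigma$, so $Y\subseteq G_0^\diamond$. The $E_\Sigma$-coordinates of these vectors $-p$ are non-negative, so those outside $\pi(Y)$ must all vanish. Thus $-p\in m\,\C_\Z(\pi(Y))=m\,\C_\Z(Y)$ for $p\in J\cap P$. This yields a zero-sum sequence $p\cdot T$ with $T\in\Fc(Y)$, and its support is all of $J$ by minimality.
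\end{proof}

To illustrate, take the example $G_0=\{(-1,y):\,y\geq1\}\cup\{(x,0):\,x\geq 1\}\cup\{(0,-1)\}\subseteq\Z^2$ from \cite{Gr}, where only the points $(x,0)$ lie outside $G_0^\diamond$. The sets $Z=\{(-1,1),(1,0),(0,-1)\}$ and $P=\{(1,-1),(0,1)\}$ have the stated properties, the circuits being $Z$ and the two pairs $\{p,-p\}$ with $p\in P$.

\begin{theorem}\label{thm-lambert}
If $G_0\subseteq G$ and $0\notin\C^*(\pi(G_0)^\diamond)$, then $G_0\setminus G_0^\diamond$ is a Lambert subset.
\end{theorem}

\begin{proof}
By Lemma \ref{lem-diamond}, we may assume that Proposition \ref{prop-model} applies. Fix the $z(g)$ and $P_g$. For each circuit $J$ of $Z\sqcup P$, fix a zero-sum sequence $S_J$ with support $J$, taking it of the form $p\cdot T$ from Proposition \ref{prop-model}.2 when $J$ meets $P$. Let $c=\sum_J|S_J|$.

Given $U\in\Ac(G_0)$, replace each term $g$ by $z(g)\cdot P_g$. This produces a zero-sum sequence $\widetilde U$ over $Z\sqcup P$ having, say, $n$ letters from $P$. By Lemma \ref{lem-circuit}.2,
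\begin{equation}\label{eq-fact}
\widetilde U=R\cdot A_1\cdots A_s\cdot B_1\cdots B_t,
\end{equation}
where all factors are zero-sum of length at most $c$, each $A_i$ is a nontrivial sequence over $Z$, and each $B_j$ consists of exactly one letter from $P$ together with letters from $Z\cap G_0^\diamond$. Counting the letters from $P$ gives $t\geq n-c$.

We recover $U$ from $\widetilde U$ in $n$ steps, each replacing two terms by their sum. Such a step lowers the maximal number of nontrivial zero-sum factors by at most one, since we can merge the factors containing the two terms. As $U$ is an atom, it follows that $s+t\leq n+1$. Hence
\begin{equation}\label{eq-few}
s\leq c+1.
\end{equation}
If a term $g$ of $U$ lies outside $G_0^\diamond$, then so does $z(g)$, which must therefore belong to $R$ or to some $A_i$. So $U$ has at most $c(c+2)$ such terms.
\end{proof}

\begin{mtheorem}\label{thm-main}
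Let $H$ be a Transfer Krull Monoid over a subset $G_0$ of $G=\Z^d\oplus G_T$, where $d\geq 0$ and $G_T$ is finite of exponent $m$. The following are equivalent.
\begin{itemize}
\item[1.] $\rho(H)<\infty$.
\item[2.] $\rho_k(H)<\infty$ for all $k\geq 1$.
\item[3.] $\rho_{(d+1)m}(H)<\infty$.
\item[$3'$.] $\rho_{d+1}(H)<\infty$.
\item[4.] Some $X\subseteq G_0$ with $\Ac(X)=\emptyset$ has a Lambert subset as its complement in $G_0$.
\item[5.] $\Ac(G_0^\diamond)=\emptyset$.
\item[6.] $0\notin\C^*(\pi(G_0)^\diamond)$.
\end{itemize}
When they hold, one may take $X=G_0^\diamond$ in Item 4, and $G_0^\diamond$ is exactly the set of elements having unbounded multiplicity in the atoms over $G_0$.
\end{mtheorem}

\begin{proof}
We may assume $H=\Bc(G_0)$. The implications $1.\Rightarrow2.\Rightarrow3.\Rightarrow3'.$ are clear from the definitions and \eqref{eq-mono}. Items 5 and 6 are equivalent by \eqref{eq-zs}, and $6.\Rightarrow4.$ follows from this and Theorem \ref{thm-lambert}, with $X=G_0^\diamond$.

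$4.\Rightarrow1.$ For some $N$, every atom has at least one and at most $N$ terms outside $X$. If a product of $k$ atoms is a product of $\ell$ atoms, counting these terms gives $\ell\leq Nk$.

$3'.\Rightarrow5.$ Suppose $\Ac(G_0^\diamond)\neq\emptyset$. By Lemma \ref{lem-circuit}.1, some nontrivial zero-sum sequence $S$ has support $\{g_1,\ldots,g_k\}\subseteq G_0^\diamond$ with $k\leq d+1$. For any $n$, Lemma \ref{lem-diamond} provides atoms $U_i$ with $\vp_{g_i}(U_i)\geq n|S|$. Then $S^n$ divides $U_1\cdots U_k$, so $\rho_{d+1}(H)\geq\rho_k(H)\geq n$.

The last assertion follows from Lemma \ref{lem-diamond} and Theorem \ref{thm-lambert}.
\end{proof}

\subsection{Atoms as Trees and Arithmetic Invariants}\label{sec-arith}
Assume now that the conditions of Main Theorem \ref{thm-main} hold. Discard the elements of $G_0$ that occur in no atom, and keep the notation $\Gamma$, $P$, $z(g)$, $P_g$ and $c$ from above. For $p,p'\in P$, write $p'\prec p$ if $p'-p\in\C^*(\Gamma^\diamond)$. This is a strict partial order, since $0\notin\C^*(\Gamma^\diamond)$.

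\begin{proposition}\label{prop-tree}
Let $b=c(c+2+c|P|)$. The terms of any $U\in\Ac(G_0)$ can be partitioned into blocks of at most $b$ terms, and the blocks arranged as a rooted tree with each non-root block labelled by an element of $P$, so that
\begin{itemize}
\item[(a)] labels strictly decrease along every path leading away from the root, and
\item[(b)] the \textbf{branch} at a block labelled $p$, consisting of that block and all its descendants, has sum $-p$.
\end{itemize}
\end{proposition}

\begin{proof}
Each factor in \eqref{eq-fact} defines a block, made of the terms $g$ of $U$ whose letter $z(g)$ lies in that factor. Label the block of $B_j$ by its letter $p\in P$. This letter came from some term of $U$, and we declare the block containing that term to be the parent of $B_j$. The block of $B_j$ lies in $G_0^\diamond$, it is nonempty as $p\neq 0$, and summing over its terms gives
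\begin{equation}\label{eq-block}
\sum_g g=-p+\sum_g\sigma(P_g).
\end{equation}
Since $-P\subseteq\C(\Gamma^\diamond)$, every letter $p'$ of these $P_g$ satisfies $p'\prec p$. So a labelled parent has a larger label than its child, and following parents leads from any $B_j$ to $R$ or to some $A_i$ within $|P|$ steps.

Form the root by merging the blocks of $R$ and of all $A_i$, the at most $c$ blocks whose terms contribute a letter from $P$ to $R$, and all ancestors of these. By \eqref{eq-few}, the root has at most $b$ terms, and (a) holds. For any remaining block, the letters of the $P_g$ in \eqref{eq-block} are precisely the labels of its children, none of which has been merged. Now (b) follows from \eqref{eq-block} by induction from the leaves.
\end{proof}

A \textbf{move} replaces two atoms of a factorization by any factorization of their product. It never decreases the length. The next theorem therefore shows that the weak tame degree of \cite{Gr} is finite.

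\begin{mtheorem}\label{thm-tame}
Let $H$ be a Krull Monoid over $G_0\subseteq G$ with $\rho_{d+1}(H)<\infty$. There is an integer $N\geq2$, depending only on $G_0$, with the following property. If $U_1\cdots U_k=V_1\cdots V_\ell$ are two factorizations into atoms, then moves transform the second into a factorization $W_1\cdots W_{\ell'}$, with $\ell'\geq\ell$, such that some $U_r$ divides a product of at most $N$ of the $W_i$.
\end{mtheorem}

\begin{proof}
We may assume that $V_1\cdots V_\ell$ is longest among the factorizations reachable by moves. Regard the atoms as sequences of prime divisors, match the terms on the two sides, and arrange each $V_i$ as a tree by applying Proposition \ref{prop-tree} to its sequence of classes. Interchanging two branches with the same label in different trees preserves (a) and (b), and produces two non-units of $H$. They are atoms by the maximality of $\ell$, so such an interchange is a move.

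Give the roots the label $0$. Put $e=|P|+1$ and $h=\lceil be\rho(H)\rceil$. Let $n_p$ be the number of blocks labelled $p$, and let $n_{p,r}$ be the number of these that contain a term of $U_r$. Then $\sum_rn_{p,r}\leq bn_p$. Summing $n_{p,r}/n_p$ over all $r$ and all labels that occur, we find an index $r$ with
$$n_{p,r}\leq\frac{be}{k}\,n_p\leq\frac{h}{\ell}\,n_p\quad\mbox{for every $p\in P\cup\{0\}$.}$$
Mark the blocks that contain a term of $U_r$. Since $n_0=\ell$, at most $h$ trees have a marked root. Select these trees.

Now treat the labels $p\in P$ one at a time, always taking a maximal one among those that remain. Select the $\min\{h,\ell\}$ trees that currently have the most blocks labelled $p$. Together they have at least $n_{p,r}$ such blocks. So, as long as a marked block labelled $p$ lies outside these trees, an unmarked one lies inside, and we interchange their branches. By (a), this disturbs no root, no other block labelled $p$, and no block with a label treated earlier. At the end, all marked blocks lie in the at most $eh$ selected trees, whose product is thus divisible by $U_r$. Take $N=\max\{2,eh\}$.
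\end{proof}

We recall the remaining invariants \cite{GHK}. The \textbf{set of distances} $\Delta(H)$ consists of the differences between consecutive factorization lengths of elements of $H$. The \textbf{catenary degree} $\mathsf c(H)$ is the least $M$ such that any two factorizations of an element are connected by steps that each remove at most $M$ atoms and insert at most $M$. The monoid is \textbf{locally tame} if each atom $U$ has a bound $M$ such that every product of atoms divisible by $U$ has a subproduct of at most $M$ atoms that can be refactored into at most $M$ atoms, one of them $U$. The \textbf{Structure Theorem for Unions} asserts that, for all large $k$, the union of the sets of lengths containing $k$ is an arithmetic progression of fixed difference, apart from omissions among a bounded number of initial and final terms. By \cite[Theorem 4.2]{GG}, it holds if $\Delta(H)$ is finite and the differences $\rho_k(H)-\rho_{k-1}(H)$ are bounded.

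\begin{mtheorem}\label{thm-arith}
Let $H$ be a Transfer Krull Monoid over $G_0\subseteq G$ with $\rho_{d+1}(H)<\infty$, and let $N$ be the constant of Main Theorem \ref{thm-tame}.
\begin{itemize}
\item[1.] $\rho_k(H)-\rho_{k-1}(H)\leq N$ for all $k\geq 2$.
\item[2.] $\Delta(H)$ is finite, with all its elements at most $\rho_N(H)-N$.
\item[3.] $H$ satisfies the Structure Theorem for Unions.
\item[4.] If $H$ is a Krull Monoid, then $\mathsf c(H)\leq\rho_N(H)$ and $H$ is locally tame.
\end{itemize}
\end{mtheorem}

\begin{proof}
Items 1--3 depend only on sets of lengths, so we may assume that $H$ is a Krull Monoid. Given $U_1\cdots U_k=V_1\cdots V_\ell$, apply Main Theorem \ref{thm-tame}, refactor the product of at most $N$ atoms so that $U_r$ appears, and cancel $U_r$. A product of $k-1$ atoms now has a factorization of length at least $\ell-N$, which gives Item 1.

By induction on $k$, the same procedure transforms any factorization into any other one of the same element, by steps that each replace some $j\leq N$ atoms with at most $\rho_j(H)$ atoms. Hence $\mathsf c(H)\leq\rho_N(H)$. By \eqref{eq-mono}, each step raises the length by at most $\rho_N(H)-N$. A chain from the smaller of two consecutive lengths to the larger must cross the gap in a single step, which gives Item 2. Item 3 follows from Items 1 and 2.

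Finally, let $U$ be an atom consisting of $j$ prime divisors. If $U$ divides a product of atoms, it divides a subproduct of at most $j$ of them. Every factorization of that subproduct has length at most $\rho_j(H)<\infty$, so $H$ is locally tame.
\end{proof}

In \cite{Gr}, these bounds are written in terms of the weak tame degree, whose definition does not mention moves. The proofs given there for $\Delta(H)$ and $\mathsf c(H)$ use the moves, as ours do, so we have made them part of the definition of $N$.

\subsection*{Summary}
If $G_0^\diamond$ supports a nontrivial zero-sum sequence, then already $\rho_{d+1}(H)=\infty$. If it does not, then Theorems \ref{thm-onecone} and \ref{thm-common} provide the finite model $Z\sqcup P$. Counting the factors in \eqref{eq-fact} gives the Lambert property and finite elasticity. Recording where their letters came from gives the tree structure of the atoms, and with it the remaining finiteness results.

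\end{document}
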